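\documentclass[pre,aps,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{A sum rule for the error of neural-network bounds on dynamical large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that convolutional reference models bound dynamical large-deviation rate functions with an error that is summable over the filter length $K$, and so decays faster than $1/K$. The result holds for the activity of any one-dimensional lattice model with finite-range rules and detailed balance. It needs no spectral gap or decay of correlations, and therefore applies at dynamical phase transitions. The weights that achieve it are logarithms of conditional probabilities. A related convex optimization produces a lower bound on the rate function, together with weights whose upper bound lies within $O(1/K)$ of it. We also find limits on convergence. For a critical Glauber chain no weights give an error smaller than order $K^{-2}$, and for the Fredrickson-Andersen model of density $c$ at phase coexistence the best error is $(1-c)^K$, up to powers of $K$.
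\end{abstract}

\maketitle

\section{Introduction}

The likelihood of a rare trajectory can be bounded by finding a second dynamics, a reference model, for which that trajectory is typical~\cite{touchette,chetrite,vard}. For lattice models it is natural to build the reference model from interactions of finite range~\cite{jackeast,nemoto}. Whitelam, Jacobson, and Tamblyn~\cite{wjt} encoded such interactions as a convolutional filter that reads $K$ consecutive spins, and trained its weights by evolutionary reinforcement learning. For the Fredrickson-Andersen (FA) model~\cite{fa} they obtained upper bounds close to the rate function of the activity. Their evidence was a comparison with answers found by other methods. This leaves open how the error depends on $K$, and how to assess a bound when no other answer is available.

Tensor networks~\cite{banuls,causer,gillman} and deeper neural networks~\cite{casert,yan} can treat larger systems, with accuracy that is again assessed numerically. For reversible diffusions, Chhatoi and Steidl recently constructed lower bounds that converge to the rate function, leaving the speed of convergence open~\cite{chhatoi}. The closest guarantees that we know of come from the equivalent problem of quantum ground states. Cutting a chain into blocks of $K$ sites gives the energy per site with error $O(1/K)$~\cite{anderson,eisert}. This estimate is not summable, and the construction is not available to a filter whose weights are the same everywhere. Markov approximations of non-negative wavefunctions are known to be accurate when the correlation length vanishes~\cite{hastings} or conditional correlations decay exponentially~\cite{yang}. Neither condition can be assumed at a dynamical phase transition~\cite{garrahan09,jackising}.

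Here we prove that the errors of the filter ansatz of Ref.~\cite{wjt} have a finite sum over $K$, for every finite-range chain that obeys detailed balance and at every positive value of the activity. The bound on the sum is explicit and independent of system size. It follows from an inequality that holds for an arbitrary distribution of spins, which is why correlations play no role. The same inequality gives computable bounds on both sides of the rate function. All results are analytic; we state them in the main text and prove them in the appendices.

\section{Large deviations using spin filters}
\label{setup}

Consider a chain of spins, each with $d$ states. A move replaces the word $u$ on a block of $r$ consecutive sites by a word $v\neq u$, at rate $W(u,v)$. We assume that the moves of each block obey detailed balance with respect to $\pi\propto\exp(-\sum_i E_i)$, where $E_i$ is a finite function of the spins in block $i$. Let $W_{xx'}$ be the total rate from configuration $x$ to $x'$, and $R_x$ the escape rate from $x$. The activity $a>0$ is the number of moves per site per unit time, and $a_0>0$ is its mean in equilibrium.

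The FA model has $d=2$ and $r=3$. A spin with at least one up neighbor flips up ($0\to1$) at rate $c$ and down at rate $1-c$, where $0<c<1$. Here $\pi$ is the product distribution of density $c$, and $a_0=2c^2(1-c)(2-c)$.

The reference model of Ref.~\cite{wjt} has rates
\begin{equation}
\label{ansatz}
\tilde W_{xx'}=W_{xx'}{\rm e}^{w_0+f_{x'}-f_x},\quad
f_x=\sum_i w(x_i\cdots x_{i+K-1}).
\end{equation}
We take $K\geq r$, and treat two settings together.
\begin{itemize}
\item[(T)] The model is translation invariant and lives on a ring of $L\to\infty$ sites. All positions share the same $d^K$ weights, as in Ref.~\cite{wjt}.
\item[(O)] The model is irreducible and lives on an open chain of any length $L$, with fixed spins outside. It has $L$ blocks of moves. Both the rates and the weights may depend on position.
\end{itemize}

The bound produced by Eq.~(\ref{ansatz}) depends only on the reference model's activity and stationary distribution. To express it, let $g(u,v)=\sqrt{W(u,v)W(v,u)}$. For a distribution $\mu$ and a given block, define
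\begin{equation}
\label{tlm}
t_{l,m}(\mu)=\sum_{y,z}\sum_{u,v}g(u,v)\sqrt{\mu(yuz)\,\mu(yvz)}.
\end{equation}
Here $y$ is the word on the $l$ sites to the left of the block, and $z$ the word on the $m$ sites to its right. This quantity is concave in $\mu$. By the Cauchy-Schwarz inequality it does not increase with $l$ or $m$, and we call its limit $t(\mu)$. In setting (O) we average it over blocks. With $\bar R(\mu)$ the mean escape rate per site, define
\begin{equation}
\label{phi}
\Phi_a(\mu)=a\ln\frac{a}{t(\mu)}-a+\bar R(\mu).
\end{equation}

The model (\ref{ansatz}) has stationary distribution $\nu\propto\pi{\rm e}^{2f}$. Its activity is $a$ if $w_0=\ln[a/t(\nu)]$, and its bound on the rate function per site is then $\Phi_a(\nu)$. The best filter bound and the exact rate function per site are
\begin{equation}
\label{jdef}
j_K(a)=\inf_w\Phi_a(\nu),\qquad j(a)=\min_\mu\Phi_a(\mu).
\end{equation}
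In setting (T), $\nu$ stands for its large-$L$ limit and $\mu$ ranges over translation-invariant distributions. Appendix~\ref{appB} derives these formulas. A filter of length $K$ is a special case of one of length $K+1$, so $j_K\geq j_{K+1}\geq j$.

\section{Large deviations via Markov projection}

\subsection{A sum rule for the error}

Our main result is that, in either setting and for every $a>0$,
\begin{equation}
\label{main}
\sum_{K=r}^{\infty}\left[j_K(a)-j(a)\right]\leq C(a),
\end{equation}
where
\begin{equation}
\label{const}
C(a)=B\max\left(1,\frac{a}{a_0}\right)\left(\frac{a_0}{a}+\ln\frac{a}{a_0}\right).
\end{equation}
The constant $B$, defined in Eq.~(\ref{B}), depends only on the matrix $g$. For the FA model
\begin{equation}
B=2\sqrt{c(1-c)}\leq1.
\end{equation}
The terms of Eq.~(\ref{main}) are non-negative and non-increasing. Therefore
\begin{equation}
j_K-j\leq\frac{C(a)}{K-r+1}\quad{\rm and}\quad\lim_{K\to\infty}K(j_K-j)=0.
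\end{equation}
Thus no reference model, however deep its network, improves on the best single-layer filter by more than $o(1/K)$ per site.

To construct the weights we use the Markov projection $\mu^K$ of a distribution $\mu$. This is the Markov chain (in space) of order $K-1$ that agrees with $\mu$ on every window of $K$ sites. On any interval of at least $K$ sites it is
\begin{equation}
\label{proj}
\mu^K(x)=\frac{\prod_I\mu(x_I)}{\prod_{I'}\mu(x_{I'})},
\end{equation}
where $I$ runs over the windows of $K$ sites in the interval, $I'$ runs over the overlaps of consecutive windows, and $0/0=0$. This construction is familiar from the cluster variation method~\cite{kikuchi} and from the study of entropy rates~\cite{crutchfield}. In setting (T) it corresponds to the weights
\begin{align}
\label{weights}
w(x_1\cdots x_K)={}&\tfrac12\ln\mu(x_K|x_1\cdots x_{K-1})\nonumber\\
&+\tfrac12E(x_1\cdots x_r).
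\end{align}

Projection does not change $\bar R$, so its whole cost lies in the change of $t$. We show in Appendix~\ref{appA} that, for {\em any} $\mu$ and any $n\geq0$,
\begin{equation}
\label{key}
\sum_{K=r}^{r+n}\left[t_{n,n}(\mu)-t(\mu^K)\right]\leq B.
\end{equation}
Equation~(\ref{main}) follows by taking $\mu$ to be a minimizer of $\Phi_a$ (Appendix~\ref{appB}).

Equation~(\ref{key}) can be understood by sorting the windows that meet a move into two kinds. Windows that contain the whole block contribute differences of relative entropies. Their sum over $K$ telescopes, and has a favorable sign. Windows that contain only part of the block impose a cost, which measures how much one further distant spin reveals about the block. The block has finitely many states, so the total that can be revealed is bounded.

\subsection{Bounds from both sides}

The minimizer of $\Phi_a$ is usually unknown. However, Eq.~(\ref{key}) applies equally to the solution of a finite problem. In setting (T), consider distributions on $2n+r$ sites that are {\em consistent}, meaning that summing over the first spin or over the last spin gives the same distribution. Define
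\begin{equation}
\label{convex}
\ell_n(a)=\min_{\mu\ {\rm consistent}}\left[a\ln\frac{a}{t_{n,n}(\mu)}-a+\bar R(\mu)\right].
\end{equation}
This is a convex problem in $d^{2n+r}$ variables, so every local minimum is global. It is a classical counterpart of the marginal relaxations used for quantum chains~\cite{eisert,lin}.

The number $\ell_n(a)$ is a lower bound on the rate function per site of every ring with $L\geq2n+r$. Moreover, if $(n+1)\min(a,a_0)>B$, then
\begin{align}
\label{bracket}
\ell_n&\leq j\leq j_{n+r}\nonumber\\
&\leq\ell_n-a\ln\left[1-\frac{B}{(n+1)\min(a,a_0)}\right].
\end{align}
The last bound is achieved by the best of the $n+1$ projections $\mu^r,\dots,\mu^{r+n}$ of a minimizer of Eq.~(\ref{convex}). One convex optimization therefore gives a reference model, through Eq.~(\ref{weights}), and certifies it to accuracy $O(1/n)$. The value $\ell_n$ also bounds the error of any reference model found by evolution.

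\section{Limits on the speed of convergence}

\subsection{A lattice model at a critical point}

Convergence need not be exponential. Consider the domain walls of the Glauber-Ising chain, a model known to have a continuous dynamical phase transition~\cite{jackising}. Two neighboring spins flip together, at rate $1-h$ if they read $00$, rate $1+h$ if they read $11$, and rate $1$ otherwise. Here $0<h<1$. We show in Appendix~\ref{appC} that in setting (T) there are an activity $a_{\rm c}>0$ and a constant $b>0$ such that
\begin{equation}
\label{critical}
j_K(a_{\rm c})-j(a_{\rm c})\geq b/K^2
\end{equation}
for all large $K$. The obstruction is a long-range correlation of the rare trajectories that vanishes identically for a filter, whatever its weights.

\subsection{A lattice model at phase coexistence}

For the FA model with $0<a<a_0$, active and inactive phases coexist and $j(a)=0$~\cite{garrahan09,bodineau}. Here we can find the exact exponential rate of convergence in setting (T). For all large $K$,
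\begin{equation}
\label{coex}
b_1K^{-1}(1-c)^K\leq j_K(a)\leq b_2K(1-c)^K,
\end{equation}
where $b_1,b_2>0$ depend only on $a$ and $c$ (Appendix~\ref{appD}). A filter cannot tell a long run of down spins in the active phase from the inactive phase itself, and $(1-c)^K$ is the frequency of such runs. At small $c$ the error therefore decays on a length of order $1/c$.

\section{Conclusions}

Ref.~\cite{wjt} found numerically that spin filters give tight bounds for two instances of the FA model. We have shown that their error per site is summable over the filter length for all finite-range chains with detailed balance, and that a convex problem supplies both weights and a lower bound.

Equation~(\ref{key}) holds for any symmetric, non-negative $g$, and projection preserves the mean of any function of $r$ consecutive spins. The same summability therefore holds for the scaled cumulant generating function of any local time-symmetric observable. It holds too for the ground-state energy per site of any finite-range quantum chain with non-positive off-diagonal terms, approximated by correlator product states~\cite{changlani}.

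Our results concern the best weights, and do not show that an evolutionary search finds them. The constants are worst-case values, and at $K\approx5$ they do not account for the accuracy reported in Ref.~\cite{wjt}. We have not closed the gap between the general upper bound $o(1/K)$ and the lower bound of order $K^{-2}$. Currents, models without detailed balance, and higher dimensions also lie outside the present proof.

\appendix

\section{Proof of the projection inequality}
\label{appA}

We prove Eq.~(\ref{key}) for a single block and an arbitrary distribution $\mu$ on the infinite chain. Translation invariance is not used. Setting (O) follows by regarding the fixed outer spins as deterministic variables, and averaging the inequality, and $B$, over blocks. Throughout, $K=k+r$ and $\nu=\mu^K$.

{\em Windows that contain the block.} We first show that
\begin{equation}
\label{bulk}
\sum_{k=0}^n t_{k,k}(\mu^{k+r})\geq(n+1)\,\tau,\qquad\tau=t_{n,n}(\mu).
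\end{equation}
We may assume $\tau>0$. For words $y,z$ of length $n$, define the probability distribution
\begin{equation}
Q(y,u,v,z)=\tau^{-1}g(u,v)\sqrt{\mu(yuz)\mu(yvz)}.
\end{equation}
Let $Q_{l,m}$ be its marginal on the pair $(u,v)$, the nearest $l$ spins to the left, and the nearest $m$ spins to the right. With $y$ and $z$ shortened accordingly, set
\begin{equation}
F(l,m)=\sum Q_{l,m}\ln\frac{Q_{l,m}(y,u,v,z)}{g(u,v)\sqrt{\mu(yuz)\mu(yvz)}}.
\end{equation}
Because $Q$ is symmetric in $u$ and $v$, we can replace the square root by $\mu(yuz)$. So $F$ is the relative entropy of a marginal of $Q$ with respect to the same marginal of the measure $g(u,v)\mu(yuz)$. It is finite, and by the log-sum inequality it cannot increase when spins are summed out. Hence, for $l,m\leq n$,
\begin{equation}
\label{Fbound}
F(l,m)\leq F(n,n)=-\ln\tau.
\end{equation}

For $k\leq n$ and words $y,z$ of length $k$, define
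\begin{equation}
\label{Qk}
Q^{(k)}=\frac{\prod_{l+m=k}Q_{l,m}}{\prod_{l+m=k-1}Q_{l,m}}.
\end{equation}
If we regard $(u,v)$ as one symbol, this is the Markov projection of $Q_{k,k}$ with windows of $k+1$ symbols. It is therefore normalized, and each factor in Eq.~(\ref{Qk}) is one of its marginals. The probabilities $\nu(yuz)$ and $\nu(yvz)$ factorize over exactly the same windows, by Eq.~(\ref{proj}). Jensen's inequality now gives
\begin{align}
\ln t_{k,k}(\nu)&\geq\sum Q^{(k)}\ln\frac{g(u,v)\sqrt{\nu(yuz)\nu(yvz)}}{Q^{(k)}}\nonumber\\
&=D_{k-1}-D_k,
\end{align}
where $D_k=\sum_{l+m=k}F(l,m)$ and $D_{-1}=0$. The factors of $g$ match because Eq.~(\ref{Qk}) has $k+1$ windows above the line and $k$ below. Summing over $k$ and using Eq.~(\ref{Fbound}), we have
\begin{equation}
\sum_{k=0}^n\ln t_{k,k}(\mu^{k+r})\geq-D_n\geq(n+1)\ln\tau.
\end{equation}
Equation~(\ref{bulk}) follows from the inequality of arithmetic and geometric means.

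{\em Windows that contain part of the block.} It remains to pass from $t_{k,k}(\nu)$ to $t(\nu)$, which we do by adding one spin at a time. Take $l,m\geq k$, and add a spin $e$ to the right of $z$. Under $\nu$, its conditional distribution depends on the preceding $K-1$ spins only. If $m\geq K-1$ these lie outside the block, and $t_{l,m+1}(\nu)=t_{l,m}(\nu)$. The same is true on the left, so
\begin{equation}
\label{finite}
t(\nu)=t_{K-1,K-1}(\nu).
\end{equation}

Otherwise $m=K-1-p$ with $1\leq p\leq r-1$. Let $\sigma$ and $\sigma'$ be the last $p$ letters of $u$ and $v$. Then
\begin{align}
\label{step}
t_{l,m}(\nu)&-t_{l,m+1}(\nu)=\sum_{y,z,u,v}g(u,v)\sqrt{\nu(yuz)\nu(yvz)}\nonumber\\
&\times\Big[1-\sum_e\sqrt{\mu(e|\sigma z)\mu(e|\sigma'z)}\Big].
\end{align}
The bracket is non-negative, and vanishes if $\sigma=\sigma'$. For $\sigma\neq\sigma'$, let $\Gamma_p^+(\sigma,\sigma')$ be the operator norm of the submatrix of $g$ whose rows end in $\sigma$ and whose columns end in $\sigma'$. Set $\Gamma_p^+(\sigma,\sigma)=0$. At fixed $\sigma\neq\sigma'$ and $z$, the Cauchy-Schwarz inequality bounds the sum of the first line of Eq.~(\ref{step}) by
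\begin{equation}
\Gamma_p^+(\sigma,\sigma')\sqrt{\nu(\sigma z)\nu(\sigma'z)}.
\end{equation}
The words $\sigma z$ and $\sigma'z$ have length $K-1$, so here $\nu=\mu$. It follows that
\begin{equation}
\label{tele}
t_{l,m}(\nu)-t_{l,m+1}(\nu)\leq S_p(m)-S_p(m+1),
\end{equation}
where
\begin{equation}
S_p(m)=\sum_{\sigma,\sigma'}\Gamma_p^+(\sigma,\sigma')\sum_{|z|=m}\sqrt{\mu(\sigma z)\mu(\sigma'z)}.
\end{equation}
The function $S_p$ is non-negative and non-increasing, and does not depend on $K$. At fixed $p$ the right side of Eq.~(\ref{tele}) therefore telescopes when summed over $K$, to at most $S_p(0)\leq\|\Gamma_p^+\|$.

Equation~(\ref{proj}) is also a Markov chain when read from right to left. The same argument thus applies to spins added on the left, with matrices $\Gamma_p^-$ defined using the first $p$ letters. Altogether $\sum_k[t_{k,k}(\mu^{k+r})-t(\mu^{k+r})]\leq B$, where
\begin{equation}
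\label{B}
B=\sum_{p=1}^{r-1}\left(\|\Gamma_p^+\|+\|\Gamma_p^-\|\right)
\end{equation}
and $\|\cdot\|$ is the operator norm. Combined with Eq.~(\ref{bulk}), this proves Eq.~(\ref{key}).

An FA move changes only the middle spin of its block, so $\Gamma_1^\pm=0$. The matrices $\Gamma_2^\pm$ are $\sqrt{c(1-c)}$ times the permutation that flips this spin. Hence $B=2\sqrt{c(1-c)}$.

\section{From the inequality to the rate function}
\label{appB}

{\em The variational formulas.} These are standard~\cite{chetrite,garrahan09}. The bound associated with a reference model is the mean rate of its log-likelihood ratio,
\begin{equation}
J_0=\sum_{x,x'}\nu_x\tilde W_{xx'}\ln\frac{\tilde W_{xx'}}{W_{xx'}}+\sum_x\nu_x(R_x-\tilde R_x).
\end{equation}
For Eq.~(\ref{ansatz}) the flux $\nu_x\tilde W_{xx'}={\rm e}^{w_0}(W_{xx'}W_{x'x}\nu_x\nu_{x'})^{1/2}$ is symmetric, so the terms $f_{x'}-f_x$ cancel. The activity is ${\rm e}^{w_0}t(\nu)$, and $J_0=L\Phi_a(\nu)$.

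If each move is given a weight ${\rm e}^s$, the Rayleigh-Ritz principle gives the largest eigenvalue of the resulting generator as $L\max_\mu[{\rm e}^st(\mu)-\bar R(\mu)]$. Also,
\begin{equation}
\label{legendre}
\Phi_a(\mu)=\sup_s\left[sa-{\rm e}^st(\mu)+\bar R(\mu)\right].
\end{equation}
The bracket is convex in $\mu$ and concave in $s$. By the minimax theorem, $\min_\mu\Phi_a$ is the Legendre transform of the eigenvalue per site. For an irreducible model this is the rate function per site~\cite{touchette}. For a reducible ring we take it as the definition, and return to this point below.

{\em Projections are limits of filters.} In setting (O), the distributions $\pi{\rm e}^{2f}$ include all Markov chains of order $K-1$ with positive probabilities. In setting (T), the Perron-Frobenius theorem for the transfer matrix shows that their large-$L$ limits are stationary chains of this kind, and Eq.~(\ref{weights}) produces each such chain. The activity and bound per site are means of local functions, and so converge.

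If $\mu$ has vanishing probabilities, replace it by $(1-\delta)\mu+\delta\pi$. As $\delta\to0$ the projection converges on every finite window: a word that contains a subword of length $K$ with zero $\mu$-probability has vanishing probability, and for other words Eq.~(\ref{proj}) is continuous. By Eq.~(\ref{finite}), $t$ also converges. Thus in all cases
\begin{equation}
\label{admissible}
j_K(a)\leq\Phi_a(\mu^K).
\end{equation}

{\em Proof of Eq.~(\ref{main}).} The inequality of arithmetic and geometric means gives $t\leq t_{l,m}\leq\bar R$, and for $\pi$ all three equal $a_0$. Therefore
\begin{equation}
\label{split}
\Phi_a=\left[a\ln(a/t)-a+t\right]+\left[\bar R-t\right]
\end{equation}
is a sum of two non-negative terms. A minimizer $\mu$ exists by compactness, because $t$ is an infimum of continuous functions. It has $t(\mu)>0$, because $\Phi_a(\pi)$ is finite.

In fact $t(\mu)\geq\min(a,a_0)$. Suppose not, and move from $\mu$ toward $\pi$ along a straight line. Since $t$ is concave and $\bar R\geq t$, the initial slope of $\Phi_a$ is at most
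\begin{equation}
-\frac at(a_0-t)+a_0-\bar R\leq(a_0-t)\left(1-\frac at\right)<0,
\end{equation}
which is a contradiction.

Let $\epsilon_K=(j_K-j)/a$. Equation~(\ref{admissible}) gives ${\rm e}^{-\epsilon_K}\geq t(\mu^K)/t(\mu)$. Using Eq.~(\ref{key}) and $t_{n,n}\geq t$, and letting $n\to\infty$, we find
\begin{equation}
\sum_{K\geq r}\left(1-{\rm e}^{-\epsilon_K}\right)\leq\frac{B}{\min(a,a_0)}.
\end{equation}
The choice $f=0$, which gives the bound of Ref.~\cite{garrahan17}, shows that $1+\epsilon_K\leq a_0/a+\ln(a/a_0)$. Since $1-{\rm e}^{-\epsilon}\geq\epsilon/(1+\epsilon)$, Eqs.~(\ref{main}) and (\ref{const}) follow.

{\em Proof of Eq.~(\ref{bracket}).} On a ring, convexity allows us to choose a translation-invariant minimizer of $\Phi_a$. Its marginal on $2n+r$ sites is consistent, and $t\leq t_{n,n}$. So $\ell_n$ is a lower bound for the ring, and in the same way $\ell_n\leq j$.

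Now let $\mu$ minimize Eq.~(\ref{convex}). Being consistent, it extends to a stationary Markov chain on the whole line. The slope argument above gives $t_{n,n}(\mu)\geq\min(a,a_0)$. By Eq.~(\ref{key}), some $K\leq n+r$ has
\begin{equation}
t(\mu^K)\geq t_{n,n}(\mu)-B/(n+1).
\end{equation}
Inserting this into Eq.~(\ref{admissible}) proves Eq.~(\ref{bracket}).

All limit points of the rings' rate functions per site lie between $\ell_n$ and $j_{n+r}$. These rate functions therefore converge to $j$, which justifies Eq.~(\ref{jdef}) in setting (T). The FA ring is reducible only because the all-down state is isolated. Excluding that state can only raise $\min\Phi_a$, and it does not change the limiting bound of a filter, which gives the state vanishing probability. So $j$ is also the limit for the FA model started in any other state.

\section{The critical Glauber chain}
\label{appC}

Let $X,Y,Z$ be Pauli matrices, with $Z=+1$ on spin state $0$, and let $\kappa=\sqrt{1-h^2}$. For a pair of sites the escape rate is $1-h(Z_0+Z_1)/2$, and
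\begin{equation}
g=\tfrac12(1+\kappa)X_0X_1+\tfrac12(1-\kappa)Y_0Y_1.
\end{equation}
At ${\rm e}^s=h$ the symmetrized generator is a critical XY chain. Its largest eigenvalue per site tends to~\cite{lsm,katsura}
\begin{equation}
\theta=h\int|\Lambda|-1,\qquad\Lambda(q)=1+\cos q-{\rm i}\kappa\sin q,
\end{equation}
where $\int$ denotes the average over $q\in[-\pi,\pi]$. Take translation-invariant maximizers of $ht-\bar R$ on rings, and let $\mu$ be a limit point. Since $t$ is an infimum of the continuous functions $t_{n,n}$, we have $ht(\mu)-\bar R(\mu)\geq\theta$.

Set $a_{\rm c}=ht(\mu)$, which is positive because $\theta>h-1\geq-\bar R$. Then $j(a_{\rm c})\leq a_{\rm c}\ln h-\theta$. By Eq.~(\ref{legendre}), any $\nu$ satisfies
\begin{equation}
\label{deficit}
\Phi_{a_{\rm c}}(\nu)-j(a_{\rm c})\geq\theta-ht(\nu)+\bar R(\nu).
\end{equation}

Let $\nu$ be a stationary Markov chain of order $K-1$. For a local operator, let $\langle\cdot\rangle$ be its expectation in the vector with entries $\sqrt{\nu(x)}$, on an interval that extends at least $K-1$ sites beyond the operator on each side. As in Eq.~(\ref{finite}), the value does not depend on the interval. Introduce the anticommuting operators $\alpha_m=X_m\prod_{i<m}(-Z_i)$ and $\beta_m=Y_m\prod_{i<m}(-Z_i)$, and the real numbers $G_m=\langle-{\rm i}\alpha_0\beta_m\rangle$. We have $G_0=\langle Z_0\rangle$, $G_{-1}=\langle X_0X_1\rangle$, and
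\begin{equation}
G_m=\Big\langle Y_0\prod_{0<i<m}(-Z_i)\,Y_m\Big\rangle\qquad(m>0).
\end{equation}
If $m\geq K$, fixing the spins strictly between $0$ and $m$ makes $\sqrt\nu$ a product of two real vectors. The expectation of $Y$ in a real vector is zero, so
\begin{equation}
\label{vanish}
G_m=0\qquad(m\geq K).
\end{equation}

A real combination of the $\alpha_m$, or of the $\beta_m$, with coefficients of unit Euclidean norm is unitary. The Toeplitz matrix $G_{m'-m}$ therefore has norm at most one, and $G(q)=\sum_mG_m{\rm e}^{{\rm i}mq}$ satisfies $|G|\leq1$ almost everywhere. With $U=\Lambda/|\Lambda|$, the right side of Eq.~(\ref{deficit}) is
\begin{equation}
\label{quad}
h\int|\Lambda|\,(1-{\rm Re}\,U^*G)\geq\frac h2\int|\Lambda|\,|U-G|^2.
\end{equation}
The function $U$ is smooth on $[-\pi,\pi]$, with $U(\pm\pi)=\mp{\rm i}$. Integration by parts gives its Fourier coefficients as $U_m=(-1)^m/(\pi m)+O(m^{-2})$.

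To compare these with Eq.~(\ref{vanish}), let $\xi\in[-\pi,\pi]$ equal $q-\pi$ modulo $2\pi$, and define
\begin{equation}
\varphi(q)=({\rm e}^{2{\rm i}K\xi}-{\rm e}^{4{\rm i}K\xi})\sum_{|m|<K}\Big(1-\frac{|m|}{K}\Big){\rm e}^{{\rm i}m\xi}.
\end{equation}
All its Fourier modes exceed $K$, so it is orthogonal to $G$. Up to an error $O(1/K)$, the integral $\int\varphi^*(U-G)$ is therefore
\begin{equation}
\frac1\pi\sum_{|m|<K}\frac{2K\,(1-|m|/K)}{(2K+m)(4K+m)}\geq\frac{2}{15\pi}.
\end{equation}
The sum in $\varphi$ is the Fej\'er kernel, so $|\varphi|\leq\min[2K^2|\xi|,\,2\pi^2/(K\xi^2)]$. Also $|\Lambda|\geq2\kappa|\xi|/\pi$. Together these give $\int|\varphi|^2/|\Lambda|=O(K^2)$. By the Cauchy-Schwarz inequality, Eq.~(\ref{quad}) is at least $b/K^2$ for large $K$, with $b>0$ independent of $\nu$. This proves Eq.~(\ref{critical}).

\section{The FA model at coexistence}
\label{appD}

For a stationary Markov chain $\nu$ of order $K-1$, Eq.~(\ref{finite}) gives
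\begin{equation}
\label{dirichlet}
\bar R(\nu)-t(\nu)=\sum_x\left[\sqrt{c\,\nu(x)}-\sqrt{(1-c)\nu(x')}\right]^2.
\end{equation}
Here $x$ runs over words of length $2K+1$ whose central spin is down and has an up neighbor, and $x'$ is $x$ with that spin flipped. We write $0^m$ for a run of $m$ down spins.

{\em Upper bound.} Let $\lambda=a/a_0$. Let $\mu$ be the mixture of $\pi$, with weight $\lambda$, and the all-down state. Then $\nu=\mu^K$ has $\bar R(\nu)=a$. If $x$ does not contain $0^{K-1}$, Eq.~(\ref{proj}) gives $\nu=\lambda\pi$ on both $x$ and $x'$, and the term in Eq.~(\ref{dirichlet}) vanishes.

Otherwise $x$ contains $10^{K-1}$ or $0^{K-1}1$ at one of $K+2$ positions. In $x'$ the same window has at most one additional up spin. Each such word has probability at most $(1-c)^{K-2}$, so
\begin{equation}
a-t(\nu)\leq2(K+2)(1-c)^{K-2}.
\end{equation}
Since $j_K\leq a\ln[a/t(\nu)]$, the upper bound in Eq.~(\ref{coex}) follows.

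{\em Lower bound.} Suppose that it fails. Then along a sequence $K\to\infty$ there are chains $\nu$ with $\eta\equiv\Phi_a(\nu)=o[(1-c)^K/K]$. By Eq.~(\ref{split}), $\bar R-t\leq\eta$, and both $t$ and $\bar R$ tend to $a$.

We use the East model, in which a spin may flip only if its left neighbor is up. On any number of sites, with a fixed up spin on the left, it has a spectral gap of at least some $\Delta(c)>0$~\cite{aldous,cancrini}. Apply its symmetrized generator to the vector with entries $\sqrt{\nu(1z)}$, where $z$ has length $K$. The associated Dirichlet form has $K$ terms. Each is at most $\bar R-t$, because imposing the stronger constraint and summing out spins can only reduce the sum of squares in Eq.~(\ref{dirichlet}). So for some $\lambda\in[0,1/c]$,
\begin{equation}
\sum_z\left[\sqrt{\nu(1z)}-\sqrt{\lambda\pi(1z)}\right]^2\leq K\eta/\Delta.
\end{equation}
Summing out spins again, we have
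\begin{equation}
\label{near}
\sqrt{\nu(1z)}=\sqrt{\lambda\pi(1z)}+o[(1-c)^{K/2}]
\end{equation}
uniformly for all words $z$ of length at most $K$.

Stationarity gives $\nu(0z)=\nu(z)-\nu(1z)$. Hence $\nu=\lambda\pi+o(1)$ on all three-letter words other than $000$, so $\bar R=\lambda a_0+o(1)$ and $\lambda\to a/a_0$. Sorting words by the position of their last up spin, we obtain
\begin{equation}
\nu(0^{K-1})=1-\sum_{m=0}^{K-2}\nu(10^m)\to1-\frac{a}{a_0}>0.
\end{equation}
Stationarity also gives $\nu(0^{K-1}1)=\nu(10^{K-1})$. The Markov property and Eq.~(\ref{near}) then imply
\begin{equation}
\nu(10^{K-1}1)=\frac{\nu(10^{K-1})^2}{\nu(0^{K-1})}=O[(1-c)^{2K}].
\end{equation}
But by Eq.~(\ref{near}) the same probability is asymptotic to $\lambda c^2(1-c)^{K-1}$. This contradiction completes the proof of Eq.~(\ref{coex}).

\begin{thebibliography}{99}
\bibitem{touchette} H. Touchette, Phys. Rep. {\bf 478}, 1 (2009).
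\bibitem{chetrite} R. Chetrite and H. Touchette, J. Stat. Mech. (2015) P12001.
\bibitem{vard} D. Jacobson and S. Whitelam, Phys. Rev. E {\bf 100}, 052139 (2019).
\bibitem{jackeast} R. L. Jack and P. Sollich, J. Phys. A {\bf 47}, 015003 (2014).
\bibitem{nemoto} T. Nemoto, R. L. Jack, and V. Lecomte, Phys. Rev. Lett. {\bf 118}, 115702 (2017).
\bibitem{wjt} S. Whitelam, D. Jacobson, and I. Tamblyn, {\em Evolutionary reinforcement learning of dynamical large deviations}, arXiv:1909.00835.
\bibitem{fa} G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. {\bf 53}, 1244 (1984).
\bibitem{banuls} M. C. Ba\~nuls and J. P. Garrahan, Phys. Rev. Lett. {\bf 123}, 200601 (2019).
\bibitem{causer} L. Causer, M. C. Ba\~nuls, and J. P. Garrahan, Phys. Rev. E {\bf 103}, 062144 (2021).
\bibitem{gillman} E. Gillman, D. C. Rose, and J. P. Garrahan, arXiv:2209.14089.
\bibitem{casert} C. Casert, T. Vieijra, S. Whitelam, and I. Tamblyn, arXiv:2011.08657.
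\bibitem{yan} J. Yan, H. Touchette, and G. M. Rotskoff, arXiv:2107.03348.
\bibitem{chhatoi} S. P. Chhatoi and G. Steidl, {\em A rational sum-of-squares hierarchy for large deviations and importance sampling}, arXiv:2612.32708.
\bibitem{anderson} P. W. Anderson, Phys. Rev. {\bf 83}, 1260 (1951).
\bibitem{eisert} J. Eisert, arXiv:2301.06142.
\bibitem{hastings} M. B. Hastings, {\em How quantum are non-negative wavefunctions?}, arXiv:1506.08883.
\bibitem{yang} T.-H. Yang, M. Soleimanifar, T. Bergamaschi, and J. Preskill, {\em When can classical neural networks represent quantum states?}, arXiv:2410.23152.
\bibitem{garrahan09} J. P. Garrahan, R. L. Jack, V. Lecomte, E. Pitard, K. van Duijvendijk, and F. van Wijland, J. Phys. A {\bf 42}, 075007 (2009).
\bibitem{jackising} R. L. Jack and P. Sollich, Prog. Theor. Phys. Suppl. {\bf 184}, 304 (2010).
\bibitem{kikuchi} R. Kikuchi, Phys. Rev. {\bf 81}, 988 (1951).
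\bibitem{crutchfield} J. P. Crutchfield and D. P. Feldman, Chaos {\bf 13}, 25 (2003).
\bibitem{lin} S.-K. Lin, R. Rivera Cardoso, and R. Bondesan, arXiv:2609.40336.
\bibitem{bodineau} T. Bodineau and C. Toninelli, {\em Activity phase transition for constrained dynamics}, arXiv:1101.1760.
\bibitem{changlani} H. J. Changlani, J. M. Kinder, C. J. Umrigar, and G. K.-L. Chan, Phys. Rev. B {\bf 80}, 245116 (2009).
\bibitem{garrahan17} J. P. Garrahan, Phys. Rev. E {\bf 95}, 032134 (2017).
\bibitem{lsm} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. {\bf 16}, 407 (1961).
\bibitem{katsura} S. Katsura, Phys. Rev. {\bf 127}, 1508 (1962).
\bibitem{aldous} D. Aldous and P. Diaconis, J. Stat. Phys. {\bf 107}, 945 (2002).
\bibitem{cancrini} N. Cancrini, F. Martinelli, C. Roberto, and C. Toninelli, Probab. Theory Relat. Fields {\bf 140}, 459 (2008).
\end{thebibliography}

\end{document}
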